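\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[top=3cm, bottom=3cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Di}{\mathrm{D}}
\newcommand{\Ne}{\mathrm{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{cond}{Condition}

\begin{document}

\title{Purely imaginary resonances of star-shaped obstacles:\\ the Dirichlet and Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare the purely imaginary resonances of a sound-soft obstacle with those of a sound-hard obstacle of the same shape, in odd dimension $d\geq 3$. We prove that the two sequences have the same asymptotic distribution for every strictly star-shaped obstacle. More precisely, their $j$-th terms differ by at most $2/\rho$ for every $j$, where $\rho$ is the minimum of $x\cdot\nu$ on the boundary. For convex obstacles we also determine the leading order of the counting function, up to factors that depend only on the dimension. In $\R^3$, the number of these resonances of modulus less than $\sigma$ is asymptotically comparable to $\sigma^2$ times the product of the diameter and the capacity.
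\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35P25, 35B34, 35P20.

\smallskip
\noindent\textbf{Keywords.} scattering resonance, decaying mode, star-shaped obstacle, volume integral operator, Dirac operator.

\section{Introduction}

\subsection{Position of the problem}

Outside a bounded obstacle in odd dimension, resonances play the role that eigenfrequencies play in a cavity \cite{LPbook,DZ}. A resonance $-i\sigma$ on the negative imaginary axis corresponds to an outgoing wave $e^{-\sigma t}u(x)$, which decays without oscillating.

These modes were studied by Lax and Phillips in 1969 \cite{LP}. Let $N(\sigma)$ be the number of purely imaginary resonances of modulus less than $\sigma$, for the Dirichlet or the Neumann condition. If a star-shaped obstacle contains a ball of radius $R_1$ and lies in a ball of radius $R_2$, their comparison principle gives
\begin{equation}\label{eq:LP}
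\kappa_d R_1^{d-1}\leq\liminf_{\sigma\to\infty}\frac{N(\sigma)}{\sigma^{d-1}}\leq\limsup_{\sigma\to\infty}\frac{N(\sigma)}{\sigma^{d-1}}\leq\kappa_d R_2^{d-1},
\end{equation}
where $\kappa_d>0$ is the limit for the unit ball. The method was extended to Robin conditions by Beale \cite{Beale} and to potentials of one sign by Vasy \cite{Vasy}. In even dimensions these obstacle problems have no purely imaginary resonances \cite{Beale,CH}, although imaginary frequencies still yield lower bounds for the total number of resonances \cite{Christiansen}. The motion of the first resonance of the sphere under deformations is computed in \cite{HZ}.

The bounds \eqref{eq:LP} leave two questions open. The first is whether the distribution of the purely imaginary resonances depends on the boundary condition. For the eigenvalues of a cavity, Weyl's law answers the corresponding question, but no such law is known here for a general shape. The comparison principle does not answer it either. It relates the Dirichlet resonances to the eigenvalues of one sign of an indefinite problem, and the Neumann resonances to eigenvalues of the opposite sign. For a ball, one sequence comes from the even spherical harmonics and the other from the odd ones. The second question is how $N(\sigma)$ depends on the shape when $R_2/R_1$ is large. We know of no earlier answer to either question.

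\subsection{Main contributions}

We settle the first question for strictly star-shaped obstacles. Denote the two sequences by $-i\sigma_j^\Di$ and $-i\sigma_j^\Ne$. Theorem~\ref{theo:main} states that
\[
|\sigma_j^\Di-\sigma_j^\Ne|\leq\frac{2}{\rho}\qquad\text{for all }j\geq1,
\]
where $\rho$ is the minimum of $x\cdot\nu$ on the boundary. No symmetry is assumed, and the constant depends neither on the dimension nor on the curvature. Up to bounded shifts of $\sigma$, both counting functions are given by one explicit volume integral operator (Theorem~\ref{theo:volume}).

We answer the second question for convex obstacles, up to dimensional constants (Theorem~\ref{theo:convex}). Neither side of \eqref{eq:LP} has the correct order for all shapes. We do not prove that $N(\sigma)/\sigma^{d-1}$ converges.

The reduction to a symmetric eigenvalue problem and its monotonicity with respect to the domain are due to Lax and Phillips \cite{LP}. We prove the versions that we need in Sections~\ref{sec:setting} and~\ref{sec:crossing}, because the exact constants matter. The new step is Proposition~\ref{prop:sign}. We let the far-field densities take spinor values, and use the Dirac operator to exchange the positive and the negative eigenvalues. This costs a thickening of the obstacle by a distance of order $1/\sigma$.

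\section{The wave equation outside an obstacle}\label{sec:setting}

\subsection{Problem geometry}

Let $d\geq3$ be odd. An \emph{obstacle} is a non-empty bounded open set $\Ob\subset\R^d$ with $C^\infty$ boundary and connected exterior. Its outward unit normal is $\nu$. For a bounded open set $\Omega$ and $t>0$, we write
\[
\Omega^t=\{x\in\R^d:\ \operatorname{dist}(x,\Omega)<t\},
\]
so that $(\Omega^s)^t=\Omega^{s+t}$. The comparison theorem requires the following assumption.

\begin{cond}\label{cond:star}
The obstacle is strictly star-shaped: for some choice of the origin,
\[
\rho:=\min_{x\in\partial\Ob}x\cdot\nu(x)>0.
\]
\end{cond}

A convex obstacle satisfies this condition, and $\rho$ can then be taken equal to its inradius.

\begin{lemma}\label{lem:dilation}
Under Condition~\ref{cond:star}, $(\sigma\Ob)^t\subset(\sigma+t/\rho)\Ob$ for all $\sigma,t>0$.
\end{lemma}

\begin{proof}
A ray from the origin can only cross $\partial\Ob$ transversally and outwards, so it crosses it exactly once. Hence $\Ob=\{p<1\}$, where $p$ is positively homogeneous of degree one and smooth away from the origin. On $\partial\Ob$ we have $\nabla p=\nu/(x\cdot\nu)$. Therefore $p$ is Lipschitz with constant $1/\rho$.
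\end{proof}

\subsection{Formulation}

The index $b\in\{\Di,\Ne\}$ stands for the Dirichlet or the Neumann condition. The exterior resolvent $(-\Delta_b-\lambda^2)^{-1}$, acting from $L^2_{\mathrm{comp}}$ to $L^2_{\mathrm{loc}}$, continues meromorphically from $\Im\lambda>0$ to $\C$. Its poles are the resonances.

\begin{definition}
We list the resonances on the negative imaginary axis, with multiplicity, as $-i\sigma_j^b$, where $0<\sigma_1^b\leq\sigma_2^b\leq\cdots$. For $\sigma\in\R$ we set $N_b(\sigma)=\#\{j:\ \sigma_j^b<\sigma\}$.
\end{definition}

For $\Im\lambda>0$ and $\omega\in\Sph$, let $u_\omega\in H^1(\R^d\setminus\overline\Ob)$ be the solution of $(\Delta+\lambda^2)u_\omega=0$ such that $e^{i\lambda\omega\cdot x}+u_\omega$ satisfies the condition $b$. Put $c_d=\frac12(2\pi)^{1-d}$. The scattering matrix $S_b(\lambda)$ acts on $L^2(\Sph)$, and $S_b(\lambda)-I$ has the kernel
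\begin{equation}\label{eq:kernel}
(\theta,\omega)\longmapsto ic_d\lambda^{d-2}\int_{\partial\Ob}\left(u_\omega\,\partial_\nu e^{-i\lambda\theta\cdot y}-e^{-i\lambda\theta\cdot y}\,\partial_\nu u_\omega\right)\dd s(y).
\end{equation}

\begin{proposition}\label{prop:standard}
In $\Im\lambda>0$, the function $S_b(\lambda)-I$ is holomorphic with values in the trace class, and $\det S_b$ is not identically zero. The multiplicity of $-\lambda$ as a resonance is the order of vanishing of $\det S_b$ at $\lambda$.
\end{proposition}

\begin{proof}
See \cite[Section 4.4]{DZ} and \cite{LPbook}.
\end{proof}

\subsection{The scattering matrix at imaginary frequencies}

By \eqref{eq:kernel}, the scattering matrix of $\Ob$ at $\lambda=i\sigma$ equals that of $\sigma\Ob$ at $\lambda=i$. We therefore fix the frequency and let the domain vary. For $g\in L^2(\Sph)$, set
\[
v_g(x)=c_d^{1/2}\int_{\Sph}e^{\theta\cdot x}g(\theta)\dd\theta,\qquad (Wg)(\theta)=g(-\theta).
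\]
The function $v_g$ is entire and satisfies $\Delta v_g=v_g$. If it vanishes on an open set, then all the moments of $g$ vanish, so $g=0$.

\begin{definition}
For a bounded open set $\Omega$, we define three non-negative quadratic forms on $L^2(\Sph)$:
\begin{align*}
L_\Omega(g)&=\int_\Omega|v_g|^2,\\
K^\Di_\Omega(g)&=\min\left\{\int_{\R^d}|\nabla\psi|^2+|\psi|^2:\ \psi\in H^1(\R^d),\ \psi=v_g\text{ in }\Omega\right\},\\
K^\Ne_\Omega(g)&=\min\left\{\int_{\R^d}|q|^2+|\nabla\cdot q|^2:\ q\in H(\operatorname{div},\R^d),\ q=\nabla v_g\text{ in }\Omega\right\}.
\end{align*}
The same letters denote the associated self-adjoint operators.
\end{definition}

The minimisers depend linearly on $g$, so these are indeed quadratic forms. All three increase with $\Omega$.

\begin{lemma}\label{lem:cutoff}
For $t>0$,
\begin{equation}\label{eq:cutoff}
K^\Di_\Omega(g)\leq t^{-2}\int_{\Omega^t}|v_g|^2,\qquad K^\Ne_\Omega(g)\leq t^{-2}\int_{\Omega^t}|\nabla v_g|^2.
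\end{equation}
The three operators are of trace class, and
\begin{equation}\label{eq:order}
L_\Omega\leq K^\Di_\Omega\leq L_{\Omega^1},\qquad L_\Omega\leq K^\Ne_\Omega\leq K^\Di_{\Omega^1}.
\end{equation}
\end{lemma}

\begin{proof}
We use the identity that underlies Agmon's estimates \cite{Agmon}. Let $v=v_g$ and $\chi=(1-\operatorname{dist}(\cdot,\Omega)/t)_+$. Testing $\Delta v=v$ against $\chi^2\bar v$ gives
\[
\int_{\R^d}\chi^2(|\nabla v|^2+|v|^2)+2\Re\left(\chi\bar v\,\nabla\chi\cdot\nabla v\right)=0.
\]
Hence the competitors $\psi=\chi v$ and $q=\chi\nabla v$ have energies $\int|\nabla\chi|^2|v|^2$ and $\int|\nabla\chi\cdot\nabla v|^2$. This proves \eqref{eq:cutoff}. The maps $g\mapsto v_g$ and $g\mapsto\nabla v_g$ are Hilbert--Schmidt with values in $L^2(\Omega^t)$, which gives the trace class property. Finally, both $K^\Di_\Omega(g)$ and $K^\Ne_\Omega(g)$ are at least $\int_\Omega|\nabla v|^2+|v|^2$. Together with \eqref{eq:cutoff} for $t=1$, this yields \eqref{eq:order}.
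\end{proof}

\begin{proposition}\label{prop:S}
Let $\eps_\Di=(-1)^{(d-1)/2}$ and $\eps_\Ne=-\eps_\Di$. For every obstacle and every $\sigma>0$,
\[
S_b(i\sigma)=I-\eps_bK^b_{\sigma\Ob}W.
\]
\end{proposition}

\begin{proof}
Put $\Omega=\sigma\Ob$ and $\Omega_e=\R^d\setminus\overline\Omega$. Let $u_g\in H^1(\Omega_e)$ solve $\Delta u_g=u_g$, with $v_g+u_g$ satisfying the condition $b$.

For $b=\Di$, the minimiser is $\psi=-u_g$ in $\Omega_e$. For $b=\Ne$, it is $q=-\nabla u_g$ in $\Omega_e$. Indeed, this field has a continuous normal component across $\partial\Omega$, and $\int_{\Omega_e}\nabla u_g\cdot\bar p+u_g\nabla\cdot\bar p=0$ for every $p\in H(\operatorname{div},\R^d)$ that vanishes in $\Omega$. In both cases,
\[
\langle K^b_\Omega g,f\rangle=\langle v_g,v_f\rangle_{H^1(\Omega)}+\langle u_g,u_f\rangle_{H^1(\Omega_e)}.
\]
The boundary conditions and Green's formula then give
\[
\int_{\partial\Omega}\left(u_g\,\partial_\nu\bar v_f-\bar v_f\,\partial_\nu u_g\right)\dd s=
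\begin{cases}
-\langle K^\Di_\Omega g,f\rangle,&b=\Di,\\
\phantom{-}\langle K^\Ne_\Omega g,f\rangle,&b=\Ne.
\end{cases}
\]
At $\lambda=i$ the incident wave in \eqref{eq:kernel} is $e^{-\omega\cdot x}$. Thus $\langle(S_b-I)g,f\rangle$ equals $i^{d-1}$ times the integral above, with $g$ replaced by $Wg$.
\end{proof}

\section{Resonances as eigenvalue crossings}\label{sec:crossing}

\subsection{Preliminary results}

The operator $KW$ is not self-adjoint, but it has the same non-zero eigenvalues as $K^{1/2}WK^{1/2}$, with eigenspaces of the same dimensions.

\begin{definition}
For a compact operator $K\geq0$ and $\eps=\pm1$, let $n_\eps(K)$ be the number of eigenvalues of $\eps K^{1/2}WK^{1/2}$ that are greater than $1$. We use the same notation on $L^2(\Sph,\C^r)$.
\end{definition}

\begin{lemma}\label{lem:monotone}
If $0\leq K\leq K'$, then $n_\eps(K)\leq n_\eps(K')$.
\end{lemma}

\begin{proof}
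Since $\|K^{1/2}g\|\leq\|K'^{1/2}g\|$, there is a contraction $Z$ with $K^{1/2}=ZK'^{1/2}$. Put $H=\eps K'^{1/2}WK'^{1/2}$, so that $\eps K^{1/2}WK^{1/2}=ZHZ^*$. On a subspace of dimension $n_\eps(K)$, every $g\neq0$ satisfies
\[
\langle HZ^*g,Z^*g\rangle>\|g\|^2\geq\|Z^*g\|^2.
\]
So $Z^*$ is injective on this subspace, and the min-max principle applies to its image.
\end{proof}

\subsection{Counting the crossings}

\begin{proposition}\label{prop:count}
For every obstacle and every $\sigma>0$,
\[
N_b(\sigma)\geq n_{\eps_b}\big(K^b_{\sigma\Ob}\big).
\]
Equality holds under Condition~\ref{cond:star}.
\end{proposition}

\begin{proof}
Write $\eps=\eps_b$ and $K(\sigma)=K^b_{\sigma\Ob}$. By Propositions~\ref{prop:standard} and~\ref{prop:S}, $K(\sigma)$ is analytic in $\sigma>0$. Let $\mu_1(\sigma)\geq\mu_2(\sigma)\geq\cdots$ be the positive eigenvalues of $\eps K(\sigma)^{1/2}WK(\sigma)^{1/2}$, completed by zeros if necessary. They are continuous in $\sigma$. Taking $t=\sigma$ in \eqref{eq:cutoff} shows that $\|K(\sigma)\|=O(\sigma^{d-2})$, so they tend to $0$ as $\sigma\to0$.

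\paragraph{Step 1: multiplicities.}
Set $F(\sigma)=W-\eps K(\sigma)$, so that $S_b(i\sigma)=F(\sigma)W$. Fix $\sigma_0>0$ and let $P$ be the orthogonal projection onto $\ker F(\sigma_0)$. Its rank is $m=\#\{j:\ \mu_j(\sigma_0)=1\}$. The operator $F(\sigma_0)+P$ is an injective compact perturbation of $W$, hence invertible. Near $\sigma_0$ we can therefore write
\[
\det S_b(i\sigma)=\det\big((F+P)W\big)\ \det\nolimits_{\operatorname{ran}P}\big(P-P(F+P)^{-1}P\big),
\]
and the first factor does not vanish. Since $(F(\sigma_0)+P)^{-1}P=P$,
\[
P-P(F+P)^{-1}P=-\eps(\sigma-\sigma_0)PK'(\sigma_0)P+O\big((\sigma-\sigma_0)^2\big).
\]
The multiplicity of $-i\sigma_0$ is thus at least $m$, and it equals $m$ if $K'(\sigma_0)$ is positive definite on $\operatorname{ran}P$. If $\mu_j(\sigma)>1$, then $\mu_j$ takes the value $1$ somewhere in $(0,\sigma)$. This proves the inequality.

\paragraph{Step 2: star-shaped obstacles.}
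Assume Condition~\ref{cond:star} and let $\sigma'>\sigma$. The minimiser for $\sigma'\Ob$ is a competitor for $\sigma\Ob$. By Pythagoras' theorem, the difference of the two minima is the squared norm of the difference of the two minimisers. Let $U=v_g+u_g$ be the total field outside $\sigma\Ob$. For either boundary condition we obtain
\[
\big\langle(K(\sigma')-K(\sigma))g,g\big\rangle\geq\int_{\sigma'\Ob\setminus\sigma\Ob}|\nabla U|^2+|U|^2.
\]
The field $U$ is smooth up to the boundary, so
\[
\langle K'(\sigma)g,g\rangle\geq\rho\int_{\partial(\sigma\Ob)}\left(|\nabla U|^2+|U|^2\right)\dd s.
\]
If the right-hand side vanishes, the function equal to $v_g$ inside $\sigma\Ob$ and to $-u_g$ outside is an $H^1(\R^d)$ solution of $\Delta w=w$. It is then zero, and $g=0$. Hence $K'(\sigma)$ is positive definite, and every multiplicity in Step~1 is exactly $m$.

Lemma~\ref{lem:monotone}, applied to positive multiples of $K(\sigma)$, shows that each $\mu_j$ is non-decreasing. The zeros of $\det S_b$ are isolated, so $\mu_j$ takes the value $1$ at most once. This gives the equality.
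\end{proof}

\section{Comparison of the two boundary conditions}

\subsection{Main result and alternative formulations}

\begin{theorem}\label{theo:main}
Let $d\geq3$ be odd and let $\Ob$ satisfy Condition~\ref{cond:star}. Then
\[
|\sigma_j^\Di-\sigma_j^\Ne|\leq\frac2\rho\qquad\text{for every }j\geq1.
\]
Equivalently, $N_\Di(\sigma-2/\rho)\leq N_\Ne(\sigma)\leq N_\Di(\sigma+2/\rho)$ for every $\sigma$.
\end{theorem}

\begin{corollary}\label{cor:asymptotic}
Under Condition~\ref{cond:star}, the quotients $N_\Di(\sigma)/\sigma^{d-1}$ and $N_\Ne(\sigma)/\sigma^{d-1}$ have the same lower limit and the same upper limit. Moreover,
\[
\frac1R\int_0^R|N_\Di(\sigma)-N_\Ne(\sigma)|\dd\sigma=O(R^{d-2})\qquad\text{as }R\to\infty.
\]
In particular, $N_\Ne(\sigma)/N_\Di(\sigma)\to1$ as $\sigma\to\infty$ outside a set of density zero.
\end{corollary}

\begin{proof}
The first claim is immediate from the theorem. The integral is at most the sum of $|\sigma^\Di_j-\sigma^\Ne_j|$ over the indices with $\min(\sigma^\Di_j,\sigma^\Ne_j)<R$. By \eqref{eq:LP} there are $O(R^{d-1})$ such indices. Consequently $|N_\Di-N_\Ne|\leq\sigma^{d-3/2}$ on $[R/2,R]$, except on a set of measure $O(R^{1/2})$. The lower bound in \eqref{eq:LP} gives the last claim.
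\end{proof}

\begin{remark}[About the constant]\label{rem:ball}
For the unit ball of $\R^3$, separation of variables gives $\sigma_1^\Di=\sigma_2^\Di=\sigma_3^\Di=1$ and $\sigma_1^\Ne=1$, while $\sigma_2^\Ne\approx1.783$ is the real root of $s^3-4s^2+9s-9$. The constant $2$ can therefore not be replaced by $0.78$.
\end{remark}

The counting functions can also be described without any boundary value problem. Consider the self-adjoint operator on $L^2(\Ob)$ given by
\[
\mathcal T_\sigma[f](x)=c_d\sigma^d\int_\Ob\left(\int_{\Sph}e^{\sigma\theta\cdot(x-y)}\dd\theta\right)f(y)\dd y.
\]
For $d=3$ its kernel is $\sigma^2\sinh(\sigma|x-y|)/(2\pi|x-y|)$.

\begin{theorem}[Volume integral formulation]\label{theo:volume}
Let $M_\pm(\sigma)$ be the number of eigenvalues of $\pm\mathcal T_\sigma$ that are greater than $1$. Under Condition~\ref{cond:star}, for both signs and every $\sigma>0$,
\[
N_\Di(\sigma-2/\rho)\leq M_\pm(\sigma)\leq N_\Di(\sigma).
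\]
The second inequality holds for every obstacle.
\end{theorem}

\subsection{Proof of Theorems~\ref{theo:main} and~\ref{theo:volume}}

The inequalities \eqref{eq:order} compare the operators $K^\Di$ and $K^\Ne$. They do not yet compare the resonances, because $\eps_\Ne=-\eps_\Di$. The next proposition reverses the sign.

\begin{proposition}\label{prop:sign}
For every bounded open set $\Omega$ and $\eps=\pm1$,
\[
n_\eps(L_\Omega)\leq n_{-\eps}(K^\Di_\Omega).
\]
\end{proposition}

\begin{proof}
Choose Hermitian $r\times r$ matrices $\gamma_1,\dots,\gamma_d$ such that $\gamma_k\gamma_l+\gamma_l\gamma_k=2\delta_{kl}I$ (see \cite[Chapter I]{LM}). For $d=3$ one can take the Pauli matrices. On $L^2(\Sph,\C^r)$, define
\[
(\Gamma g)(\theta)=\sum_{k=1}^d\theta_k\gamma_k\,g(\theta).
\]
Since $|\theta|=1$ and the multiplier is odd,
\begin{equation}\label{eq:Gamma}
\Gamma^*=\Gamma,\qquad\Gamma^2=I,\qquad\Gamma W\Gamma=-W.
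\end{equation}
Let $\mathbf L$ and $\mathbf K$ denote $L_\Omega$ and $K^\Di_\Omega$ acting on each of the $r$ components.

Differentiating under the integral gives $v_{\Gamma g}=\mathcal Dv_g$, where $\mathcal D=\sum_k\gamma_k\partial_k$. By Plancherel's theorem, $\|\mathcal D\psi\|_{L^2}=\|\nabla\psi\|_{L^2}$ for all $\psi\in H^1(\R^d,\C^r)$. Take for $\psi$ the minimising extension of $v_g$, component by component. Then
\[
\mathbf L(\Gamma g)=\int_\Omega|\mathcal D\psi|^2\leq\int_{\R^d}|\mathcal D\psi|^2=\int_{\R^d}|\nabla\psi|^2\leq\mathbf K(g).
\]
In other words, $\Gamma\mathbf L\Gamma\leq\mathbf K$. On the other hand, \eqref{eq:Gamma} gives
\[
(\Gamma\mathbf L\Gamma)^{1/2}\,W\,(\Gamma\mathbf L\Gamma)^{1/2}=-\Gamma\,\mathbf L^{1/2}W\mathbf L^{1/2}\,\Gamma.
\]
Lemma~\ref{lem:monotone} now yields
\[
r\,n_\eps(L_\Omega)=n_\eps(\mathbf L)=n_{-\eps}(\Gamma\mathbf L\Gamma)\leq n_{-\eps}(\mathbf K)=r\,n_{-\eps}(K^\Di_\Omega).\qedhere
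\]
\end{proof}

\begin{remark}[About the use of spinors]
Multiplication by $\theta_1$ also anticommutes with $W$, but it is not an isometry. The map $g\mapsto\theta g$ is an isometry, but it sends scalars to vectors and loses a factor $d$ in the count. The operator $\Gamma$ has neither defect.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\Omega=\sigma\Ob$ and $\eps=\eps_\Di$. Combining \eqref{eq:order}, Lemma~\ref{lem:monotone} and Proposition~\ref{prop:sign}, we get
\begin{gather}
n_\eps(K^\Di_\Omega)\leq n_\eps(L_{\Omega^1})\leq n_{-\eps}(K^\Di_{\Omega^1})\leq n_{-\eps}(L_{\Omega^2})\leq n_{-\eps}(K^\Ne_{\Omega^2}),\label{eq:chain}\\
n_{-\eps}(K^\Ne_\Omega)\leq n_{-\eps}(K^\Di_{\Omega^1})\leq n_{-\eps}(L_{\Omega^2})\leq n_\eps(K^\Di_{\Omega^2}).\notag
\end{gather}
By Lemma~\ref{lem:dilation}, $\Omega^2\subset(\sigma+2/\rho)\Ob$. Proposition~\ref{prop:count} turns the two lines into
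\[
N_\Di(\sigma)\leq N_\Ne(\sigma+2/\rho),\qquad N_\Ne(\sigma)\leq N_\Di(\sigma+2/\rho).
\]
If $\sigma>\sigma_j^\Di$, the first inequality gives $\sigma_j^\Ne<\sigma+2/\rho$. Hence $\sigma_j^\Ne\leq\sigma_j^\Di+2/\rho$. The second inequality gives the same bound with $\Di$ and $\Ne$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:volume}]
Let $Eg=v_g|_{\sigma\Ob}$, so that $L_{\sigma\Ob}=E^*E$. By the polar decomposition of $E$, the operators $L_{\sigma\Ob}^{1/2}WL_{\sigma\Ob}^{1/2}$ and $EWE^*$ have the same non-zero eigenvalues. The second one is $\mathcal T_\sigma$ after a dilation, so $M_\pm(\sigma)=n_{\pm1}(L_{\sigma\Ob})$.

Both numbers are at most $n_{\eps_\Di}(K^\Di_{\sigma\Ob})\leq N_\Di(\sigma)$. This follows from \eqref{eq:order} for one sign and from Proposition~\ref{prop:sign} for the other. For the lower bound, assume $\sigma>2/\rho$ and apply \eqref{eq:chain} to $\Omega=(\sigma-2/\rho)\Ob$, for which $\Omega^1\subset\Omega^2\subset\sigma\Ob$.
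\end{proof}

\section{Convex obstacles}

\subsection{The order of the counting function}

By John's theorem \cite{John}, a convex obstacle can be translated so that $\mathcal E\subset\Ob\subset d\,\mathcal E$, where $\mathcal E$ is an ellipsoid centred at the origin. Denote its semi-axes by $a_1\geq\dots\geq a_d$, and set
\[
\mathcal G(a)=a_1^{d-1}\prod_{k=2}^{d-1}\left(1+\log\frac{a_1}{a_k}\right)^{-1}.
\]
In this section, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line.

\begin{theorem}\label{theo:convex}
For every convex obstacle and for $b\in\{\Di,\Ne\}$,
\[
c\,\mathcal G(a)\leq\liminf_{\sigma\to\infty}\frac{N_b(\sigma)}{\sigma^{d-1}}\leq\limsup_{\sigma\to\infty}\frac{N_b(\sigma)}{\sigma^{d-1}}\leq C\,\mathcal G(a).
\]
The lower bound holds for every obstacle, convex or not, that contains an ellipsoid with semi-axes $a_1,\dots,a_d$.
\end{theorem}

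\begin{remark}
The smallest axis does not appear in $\mathcal G(a)$. For a thin plate, the lower bound in \eqref{eq:LP} therefore loses an unbounded factor. For a needle, so does the upper bound. When $d=3$, the capacity of $\mathcal E$ is inversely proportional to $\int_0^\infty\prod_k(a_k^2+t)^{-1/2}\dd t$, and this integral is comparable to $a_1^{-1}(1+\log(a_1/a_2))$. Hence $\mathcal G(a)$ is comparable to $\operatorname{diam}(\Ob)\operatorname{Cap}(\Ob)$, with absolute constants.
\end{remark}

\subsection{Proof of Theorem~\ref{theo:convex}}

We first treat a box, by truncating the Taylor series of $v_g$ at a different degree in each direction.

\begin{lemma}\label{lem:box}
Let $B=\prod_{k=1}^d(-a_k,a_k)$, where $a_1\geq\dots\geq a_d>0$. For $\eps=\pm1$ and all sufficiently large $\sigma$,
\[
c\,\mathcal G(a)\sigma^{d-1}\leq n_\eps(L_{\sigma B})\leq C\,\mathcal G(a)\sigma^{d-1}.
\]
\end{lemma}

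\begin{proof}
Since $B=-B$, the operator $L_{\sigma B}$ commutes with $W$. Thus $n_\eps(L_{\sigma B})$ is the number of its eigenvalues greater than $1$ on the subspace $\{Wg=\eps g\}$.

Put $A=\sigma a_1$, $M=(ed+1)A$ and $\ell_k=1+\log(a_1/a_k)$. For a multi-index $\alpha$, write $[\alpha]=\sum_k\ell_k\alpha_k$. In the expansion
\[
v_g(x)=c_d^{1/2}\sum_\alpha\frac{x^\alpha}{\alpha!}\int_{\Sph}\theta^\alpha g\dd\theta,
\]
let $p_g$ be the sum of the terms with $[\alpha]\leq M$, and let $r_g=v_g-p_g$. Since $\sigma a_ke^{\ell_k}=eA$, on the complex polydisc $|x_k|\leq\sigma a_k$ we have
\begin{equation}\label{eq:tail}
|r_g(x)|\leq C\|g\|\,e^{-M}\sum_\alpha\frac{(eA)^{|\alpha|}}{\alpha!}=Ce^{-A}\|g\|.
\end{equation}

\paragraph{Upper bound.}
If $g$ is orthogonal to all the monomials $\theta^\alpha$ with $[\alpha]\leq M$, then $p_g=0$. By \eqref{eq:tail}, $L_{\sigma B}(g)\leq\|g\|^2$ for large $\sigma$. The substitution $\theta_d^2=1-\sum_{k<d}\theta_k^2$ does not increase $[\alpha]$, because $\ell_d$ is the largest weight. It is therefore enough to impose the conditions with $\alpha_d\leq1$. Their number is at most $2\prod_{k<d}(1+M/\ell_k)$, which gives the upper bound.

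\paragraph{Lower bound.}
Let $\eta\in(0,1)$, to be fixed below. The constants $c$ and $C$ do not depend on $\eta$ until then. Consider the real polynomials $Q(\theta)=\sum q_\alpha\theta^\alpha$ whose monomials satisfy
\begin{equation}\label{eq:range}
\alpha_d=0,\qquad\alpha_k\leq\eta A/\ell_k\quad(k<d),\qquad(-1)^{|\alpha|}=\eps.
\end{equation}
These monomials are linearly independent on $\Sph$. Their number is asymptotic to $\frac12\prod_{k<d}(\eta A/\ell_k)$, and they satisfy $|\alpha|\leq[\alpha]\leq d\eta A$. The form $L_{\sigma B}$ is real, so it suffices to prove that $L_{\sigma B}(g)>\|g\|^2$ for $g=Q|_{\Sph}\neq0$. We normalise by $\sum|q_\alpha|=1$, so that $\|g\|\leq C$.

The box $J=[3/5,7/10]\times[0,1/(2\sqrt d)]^{d-2}$ lies in the unit ball of $\R^{d-1}$. Set $x_\pm=(\pm A/2,0,\dots,0)$. By Lemma~\ref{lem:poly}(iii),
\begin{align*}
Q(\partial)v_g(x_+)+Q(\partial)v_g(x_-)&=2c_d^{1/2}\int_{\Sph}Q^2\cosh(A\theta_1/2)\dd\theta\\
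&\geq c\,e^{A/4}\int_JQ^2\ \geq\ c\,e^{A/4-C\eta A}.
\end{align*}
Hence there are an index $\alpha$ as in \eqref{eq:range} and a point $x_*\in\{x_+,x_-\}$ such that
\begin{equation}\label{eq:large}
|\partial^\alpha v_g(x_*)|\geq c\,e^{A/4-C\eta A}.
\end{equation}

We now bound this derivative from above. The polynomial $p_g$ has degree at most $M$ in each variable, and $M/(\sigma a_k)\leq Ce^{\ell_k}$. Since $\ell_k\geq1$, Lemma~\ref{lem:poly}(i), rescaled and applied in each variable, gives
\[
|\partial^\alpha p_g(x_*)|\leq\prod_k\left(\frac{CM}{\sigma a_k}\right)^{\alpha_k}\sup_{\sigma B}|p_g|\leq e^{C\eta A}\sup_{\sigma B}|p_g|.
\]
For the remainder we use \eqref{eq:tail} and Cauchy's estimates with radii $\sigma a_k/2$. As $2\alpha_k/(\sigma a_k)\leq e^{\ell_k}$, we find $|\partial^\alpha r_g(x_*)|\leq Ce^{d\eta A-A}$.

Comparing these two bounds with \eqref{eq:large}, we can fix $\eta$, depending only on $d$, such that $\sup_{\sigma B}|p_g|\geq e^{A/8}$ for large $\sigma$. Lemma~\ref{lem:poly}(ii) and \eqref{eq:tail} then give
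\[
L_{\sigma B}(g)^{1/2}\geq|\sigma B|^{1/2}\left((M+1)^{-d}e^{A/8}-Ce^{-A}\right).
\]
The right-hand side does not depend on $Q$ and tends to infinity with $\sigma$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:convex}]
Choose coordinates along the axes of $\mathcal E$, and let $B$ be the box of Lemma~\ref{lem:box}. Then $d^{-1/2}B\subset\mathcal E\subset B$. For any obstacle that contains $\mathcal E$, Proposition~\ref{prop:count} and \eqref{eq:order} give
\[
N_b(\sigma)\geq n_{\eps_b}\big(L_{\sigma d^{-1/2}B}\big).
\]
If $\Ob$ is convex and contained in $d\,\mathcal E$, then $(\sigma\Ob)^2\subset2d\sigma B$ for large $\sigma$. The same two results give
\[
N_b(\sigma)=n_{\eps_b}\big(K^b_{\sigma\Ob}\big)\leq n_{\eps_b}\big(L_{2d\sigma B}\big).
\]
Since $\mathcal G$ is homogeneous of degree $d-1$, both bounds follow from Lemma~\ref{lem:box}.
\end{proof}

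\section{Concluding remarks}

For a strictly star-shaped obstacle, passing from the Dirichlet to the Neumann condition changes the $j$-th purely imaginary resonance by a bounded amount. For a convex obstacle, the density of these resonances is given, up to dimensional constants, by the $d-1$ largest axes of its John ellipsoid.

Three points are not resolved here. The first is the existence of $\lim N_b(\sigma)/\sigma^{d-1}$ for a general shape. By Corollary~\ref{cor:asymptotic} and Theorem~\ref{theo:volume}, this is a single question for the two boundary conditions, and it only concerns the singular values of $\mathcal T_\sigma$. The second is the best constant in Theorem~\ref{theo:main}, which lies between $0.78$ and $2$. The third is the case of obstacles that are not star-shaped. The inequalities \eqref{eq:chain} still hold for them, but an eigenvalue might cross the level $1$ several times, and we only obtain lower bounds on $N_b$.

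\appendix

\section{Inequalities for polynomials}

The following estimates are standard consequences of the inequalities of Bernstein and Nikolskii (see \cite{BE}).

\begin{lemma}\label{lem:poly}
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that $|p^{(k)}(x)|\leq(Cn)^k\sup_{[-1,1]}|p|$ for every polynomial $p$ of degree at most $n$, every $k\geq1$ and every $x\in[-1/2,1/2]$.
\item[(ii)] If $p$ has degree at most $n$ in each of $m$ variables and $J\subset\R^m$ is a box with sides parallel to the axes, then $\sup_J|p|\leq(n+1)^m|J|^{-1/2}\|p\|_{L^2(J)}$.
\item[(iii)] In the situation of (ii), the sum of the moduli of the coefficients of $p$ is at most $C_J^{\,n+1}\|p\|_{L^2(J)}$, where $C_J$ depends only on $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Bernstein--Walsh inequality states that $|p(z)|\leq|z+\sqrt{z^2-1}|^n\sup_{[-1,1]}|p|$, for the branch of modulus at least one. When $|z|\leq3/4$, the first factor is at most $e^{Cn|\Im z|}$. For $k\leq n$, Cauchy's estimate on the circle of radius $k/(4n)$ gives (i).

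The reproducing kernel of the polynomials of degree at most $n$ in $L^2(-1,1)$ is bounded on the diagonal by $\sum_{k\leq n}(2k+1)/2=(n+1)^2/2$. Taking tensor products gives (ii).

Finally, each of the $(n+1)^m$ coefficients is bounded by the supremum of $|p|$ on the unit polydisc. The Bernstein--Walsh inequality in each variable, followed by (ii), gives (iii).
\end{proof}

\end{document}
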